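\documentclass[12pt]{iopart}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\usepackage{iopams}

\begin{document}

\title{Black Holes, Scalar Fields and Ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No-hair theorems are extended to rotating black holes in Horndeski theories without shift symmetry, with no expansion in the spin or the couplings. If gravitational waves are luminal, the kinetic term is positive and the potential does not decrease away from the vacuum, then scalar hair forces a ghost or a gradient instability at an extremum of the scalar. Quartic, quintic and Gauss--Bonnet couplings are also treated, and an example shows that the stability assumption cannot be dropped.
\end{abstract}

\section{Introduction}

The no-hair theorems reviewed in Ref.~\cite{review} leave three gaps.

The first concerns derivative interactions. The theorems of Hawking and Bekenstein \cite{Hawking,Bek72}, and their extension to scalar-tensor theories with a convex potential \cite{SF}, allow any spin but need a canonical scalar. They have been generalised to Lagrangians that depend on first derivatives of the scalar \cite{GJ}. Second derivatives spoil the sign of the integral on which these proofs rest.

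The second concerns symmetry. The theorem of Hui and Nicolis \cite{HN} allows second derivatives, but it needs both shift symmetry and spherical symmetry, and was extended to first order in rotation in Ref.~\cite{SZ}. At arbitrary spin, shift symmetry is known to exclude the monopole of the scalar, but that argument leaves the higher multipoles open \cite{CSB}. Without shift symmetry, the closest results I know are perturbative in the higher-derivative couplings \cite{CSB,MTT}.

The third concerns the Gauss--Bonnet invariant. The no-hair theorem for such couplings in Ref.~\cite{Silva} assumes the sign of this invariant throughout the unknown solution.

These gaps can be narrowed by looking at the points where the scalar is largest or smallest. The main application is to the Lagrangians
\be
\label{luminal}
{\cal L}=\frac12 F(\phi)R+G_2(\phi,X)-G_3(\phi,X)\Box\phi\,,
\ee
where $X=-\nabla^\mu\phi\nabla_\mu\phi/2$, all functions are smooth and $F>0$. These are the Horndeski theories in which gravitational waves travel at the speed of light \cite{CV}. Their Einstein frame kinetic coefficient and potential are
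\be
\label{aU}
a_1=\frac{G_{2X}-2G_{3\phi}}{F}+\frac{3F'^2}{2F^2}\,,\qquad U=-\frac{G_2}{F^2}\,,
\ee
evaluated at $X=0$. Suppose that $a_1>0$ and $(\phi-\phi_0)U'\geq0$, where $\phi_0$ is the asymptotic value of the scalar. I will show that a stationary, axisymmetric black hole then either has $\phi=\phi_0$, or has a ghost or gradient instability at an extremum of $\phi$. Nothing else is required of $G_2$ and $G_3$. The horizon may be extremal or disconnected, and the metric need not be circular.

Section \ref{extrema} sets out the geometric assumptions and an argument that does not depend on the theory. Section \ref{horn} applies it to a class of Horndeski theories that contains (\ref{luminal}), and discusses the limits of the result. Section \ref{GB} treats Gauss--Bonnet couplings, and Section \ref{concl} concludes.

\section{Extrema of a scalar on a black hole background}
\label{extrema}

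Let ${\cal D}$ be the connected exterior of a black hole spacetime. The following will be assumed throughout.
\begin{itemize}
\item There is a stationary Killing vector $\xi$, which generates the first factor of ${\cal D}=\mathbb{R}\times\Sigma$. There is a second Killing vector $\zeta$, with closed orbits, that commutes with $\xi$ and is allowed to vanish identically. Both leave $\phi$ invariant.
\item At each point of ${\cal D}$, some combination of $\xi$ and $\zeta$ is timelike.
\item $\Sigma$ has one asymptotically flat end, in which $\phi-\phi_0$, the curvature and their derivatives tend to zero.
\item Apart from this end and a compact set, $\Sigma$ consists of collars of finitely many Killing horizons. Each has compact $\zeta$-invariant cross sections, and is generated by $\chi=\xi+\Omega\zeta$ for some constant $\Omega$.
\item Each horizon is bifurcate or degenerate, and the fields are smooth across it, including at the bifurcation surface. In the degenerate case the second assumption also holds in the near-horizon geometry, for $r>0$ in the coordinates below.
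\end{itemize}
The second assumption is what makes the gradient of $\phi$ spacelike in the ergoregion. The classical proofs use it too.

Fix an invariant unit timelike vector field $u$ in the span of $\xi$ and $\zeta$, and take components in orthonormal frames with time leg $u$. Since $u^\mu\nabla_\mu\phi=0$, the components of $\nabla\phi$ are bounded by $|\nabla\phi|=\sqrt{-2X}$. At large distances choose $u\propto\xi$. Near the horizons choose it as follows.

Near a bifurcation surface there are normal coordinates in which $\chi\propto x\partial_t+t\partial_x$. Every nearby exterior point can be moved by the isometries to $t=0$. There $u\propto\chi$ extends smoothly to $x=0$.

Near a degenerate horizon use Gaussian null coordinates $(v,r,y)$ with $\chi=\partial_v$. Under $(v,r)\to(v/\epsilon,\epsilon r)$ the fields converge smoothly, as $\epsilon\to0$, to the near-horizon geometry \cite{KL}, whose scalar is $\phi|_{r=0}$. Points with $r=\epsilon$ are mapped to $r=1$. Choose $u$ so that it converges in this limit.

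Call the union of ${\cal D}$, the bifurcation surfaces, and the points $r=1$ of the near-horizon geometries the {\em closed exterior}. The construction gives a compactness property. Any sequence of points that does not escape to infinity has a subsequence along which $\phi$, the curvature and their derivatives converge, in frame components, to their values at a point of the closed exterior. In particular, all of these quantities are bounded, and the $O$ symbols below are uniform.

By an {\em extremum} I will mean a point of the closed exterior at which $\phi$ equals its supremum or infimum over ${\cal D}$. If either of these differs from $\phi_0$, it is attained. Let $H^\mu{}_\nu=\nabla^\mu\nabla_\nu\phi$. At a maximum, $\nabla\phi=0$ and $H$ is diagonal in an orthonormal frame, with eigenvalues
\be
\label{eig}
\lambda_i\leq0\,,\qquad i=0,\dots,3\,.
\ee
In ${\cal D}$ or in a near-horizon geometry, this holds because the Hessian is negative semidefinite and has $u$ in its kernel. On a bifurcation surface, boost invariance removes the normal gradient and the mixed components of $H$, and it gives $\lambda_0=\lambda_1$. The inequalities then follow from $\phi\leq\sup\phi$ along the surface and along $x>0$. At a minimum the signs are reversed.

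Next, let $j$ be a bounded, invariant $C^1$ vector field that vanishes at large distances. Let $dm$ be the spacetime volume per unit Killing time, which is a positive measure on $\Sigma$. Then
\be
\label{stokes}
\int_\Sigma dm\,\nabla_\mu j^\mu=0\,.
\ee
To see this, cut $\Sigma$ off at $\zeta$-invariant surfaces close to the horizons. The boundary term is the integral of the volume form contracted with $\xi$ and $j$. Since $\zeta$ is tangent to these surfaces, $\xi$ can be replaced by $\chi$. The frame components of $\chi$ tend to zero at the horizon, while the areas stay bounded, so the boundary term disappears in the limit.

Now suppose that $M=\sup\phi>\phi_0$. Suppose also that, in some region $\phi>c$ with $\phi_0<c<M$,
\be
\label{ineq}
\nabla_\mu(A^{\mu\nu}\nabla_\nu\phi)\geq-C|\nabla\phi|^2\,,\qquad A^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\geq a|\nabla\phi|^2\,,
\ee
where $A$ is smooth, bounded and invariant, and $a,C>0$ are constants. Increase $c$ until $C(M-c)<2a$. Take $j^\mu=(\phi-c)^2A^{\mu\nu}\nabla_\nu\phi$ where $\phi>c$, and $j=0$ elsewhere. Where $\phi>c$,
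\be
\nabla_\mu j^\mu\geq(\phi-c)\,[2a-C(M-c)]\,|\nabla\phi|^2\,.
\ee
Eq.~(\ref{stokes}) forces $\nabla\phi=0$ in that region. This is impossible, because $\phi$ decreases continuously from values above $c$ to $\phi_0$.

Hence (\ref{ineq}) {\em cannot hold near a supremum that exceeds} $\phi_0$. The same applies to $-\phi$. This is a form of the strong maximum principle. Its advantage over the usual integral identity is that it only needs information near the extrema.

\section{Horndeski theories}
\label{horn}

\subsection{Field equations near an extremum}

Define $\sigma_k$ by $\det(1+tH)=\sum_k\sigma_kt^k$, and let $T_0=1$ and $T_k=\sigma_k-HT_{k-1}$. These satisfy
\be
\label{newton}
\frac{\partial\sigma_{k+1}}{\partial H}=T_k\,,\qquad {\rm tr}(T_kH)=(k+1)\sigma_{k+1}\,,\qquad \nabla_\mu T_k^{\mu\nu}=O(|\nabla\phi|)\,.
\ee
Horndeski's Lagrangian \cite{Horndeski,KYY} is
\be
{\cal L}=G_2-G_3\sigma_1+G_4R+2G_{4X}\sigma_2+G_5G^{\mu\nu}H_{\mu\nu}-G_{5X}\sigma_3\,.
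\ee
The functions $G_i(\phi,X)$ are assumed to be smooth, including at $X=0$, with $G_4(\phi,0)>0$. A conformal transformation that depends on $\phi$ preserves this class \cite{BL}, so one can set $G_4(\phi,0)=1/2$. All conditions below refer to this Einstein frame.

Expand in $X$ and integrate by parts. Modulo total derivatives and terms of order $X^2$,
\begin{eqnarray}
-G_3\sigma_1&\simeq&-2G_{3\phi}X-G_{3X}X\sigma_1\,,\nn\\
G_{4X}(XR+2\sigma_2)&\simeq&G_{4X}G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi+3G_{4\phi X}X\sigma_1\,,\nn\\
G_5(\phi,0)G^{\mu\nu}H_{\mu\nu}&\simeq&-G_{5\phi}G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\,,\nn
\end{eqnarray}
where derivatives of the $G_i$ are evaluated at $X=0$ from here on, except in the example of Section \ref{limits}. The Lagrangian becomes
\begin{eqnarray}
\label{core}
{\cal L}&\simeq&\frac R2-U+X\sum_{k=0}^3c_k\sigma_k-\frac E2G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\nn\\
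&&+\beta\,(XG^{\mu\nu}H_{\mu\nu}-\sigma_3)+O(X^2)\,,
\end{eqnarray}
with
\begin{eqnarray}
U=-G_2(\phi,0)\,,\qquad E=2(G_{5\phi}-G_{4X})\,,\qquad\beta=G_{5X}\,,\nn\\
c_0=G_{2X}-2G_{3\phi}\,,\qquad c_1=3G_{4\phi X}-G_{3X}\,,\nn\\
c_2=2G_{4XX}\,,\qquad c_3=-G_{5XX}\,.\nn
\end{eqnarray}
Similar combinations govern Vainshtein screening \cite{KNT}. No decoupling limit is taken here, and the remainder need not be small in the bulk of the solution.

The field equations are polynomial in $\nabla\phi$, $H$ and the curvature, with coefficients that are smooth in $\phi$ and $X$ \cite{KYY}. Counting indices shows that every term has an even number of factors of $\nabla\phi$. So the equations differ from their values at $\nabla\phi=0$ by $O(|\nabla\phi|^2)$. These values can be found term by term, using $\nabla\nabla X=-H^2$ at such a point.
\begin{itemize}
\item The remainder in eq.~(\ref{core}) does not contribute. It has four factors of $\nabla\phi$, and a variation removes at most two.
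\item The term $c_kX\sigma_k$ does not contribute to the metric equation. To the scalar equation it adds $c_k[\sigma_1\sigma_k-{\rm tr}(T_{k-1}H^2)]=(k+1)c_k\sigma_{k+1}$, with $T_{-1}=0$.
\item The term with $E$ adds $EG^{\mu\nu}H_{\mu\nu}$ to the scalar equation. It is the first variation of the Einstein--Hilbert term under $\delta g_{\mu\nu}=E\nabla_\mu\phi\nabla_\nu\phi$. This variation gives $\delta R_{abcd}=E(H_{ac}H_{bd}-H_{ad}H_{bc})$, so it adds $-ET_2$ to the Einstein tensor.
\item For the term with $\beta$ it suffices to take $H$ diagonal. Let $K_{ij}$ be the sectional curvatures of the frame. In the scalar equation, the two pieces give $\lambda_0\lambda_1$ the coefficients $\beta(G^0{}_0+G^1{}_1)$ and $\beta(K_{02}+K_{03}+K_{12}+K_{13})$. Their sum is $-2\beta K_{23}$. There is also a term $-4\beta'\sigma_3$. In the metric variation, the two pieces give each diagonal component the coefficients $\beta(3s_3-s_1s_2)/2$ and $\beta(s_1s_2-s_3)/2$, where the $s_k$ are the symmetric polynomials of the other three eigenvalues. This adds $-2\beta T_3$ to the Einstein tensor.
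\end{itemize}
The metric equation is therefore
\be
\label{metric}
G^\mu{}_\nu=(ET_2+2\beta T_3-U)^\mu{}_\nu+O(|\nabla\phi|^2)\,.
\ee
Using it to eliminate $G^{\mu\nu}H_{\mu\nu}$ from the scalar equation gives
\be
\label{master}
P(\phi,H)-2\beta\,\Pi=U'+O(|\nabla\phi|^2)\,,\qquad P=\sum_{k=1}^4a_k(\phi)\,\sigma_k\,.
\ee
Here $\Pi=\frac18\delta^{abcd}_{efgh}H^e{}_aH^f{}_bR^{gh}{}_{cd}$ and
\begin{eqnarray}
a_1=c_0-EU\,,\qquad a_2=2c_1\,,\nn\\
a_3=3(c_2+E^2)-4\beta'\,,\qquad a_4=4c_3+8\beta E\,.
\end{eqnarray}
For the theories (\ref{luminal}) one has $E=\beta=a_3=a_4=0$, while $a_1$ and $U$ are given by eq.~(\ref{aU}).

Asymptotic flatness implies $U(\phi_0)=U'(\phi_0)=0$. In the rest of this section I assume that, on the closure of the range of $\phi$,
\be
\label{hyp}
a_1(\phi)>0\,,\qquad(\phi-\phi_0)\,U'(\phi)\geq0\,.
\ee
In standard scalar-tensor theory the first condition is $2\omega+3>0$. The second is weaker than the convexity assumed in Ref.~\cite{SF}.

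\subsection{No-hair theorem}
\label{main}

Up to $O(|\nabla\phi|^2)$, eq.~(\ref{newton}) and the Bianchi identity give
\be
k\sigma_k=\nabla_\mu(T_{k-1}^{\mu\nu}\nabla_\nu\phi)\,,\qquad 8\Pi=\nabla_a(\delta^{abcd}_{efgh}\nabla^e\phi\,H^f{}_bR^{gh}{}_{cd})\,.
\ee
Eq.~(\ref{master}) can thus be written as
\be
\nabla_\mu(A^{\mu\nu}\nabla_\nu\phi)=U'+O(|\nabla\phi|^2)\,,\qquad A^{\mu\nu}=a_1g^{\mu\nu}+O(|H|)\,.
\ee
Suppose that $M=\sup\phi>\phi_0$ and that $H$ vanishes at every maximum. By compactness, $H$ tends to zero uniformly on the region $\phi>c$ as $c\to M$. Together with eq.~(\ref{hyp}), this gives the inequalities (\ref{ineq}), which is impossible. The same holds for minima. So {\em whenever the supremum or infimum differs from $\phi_0$, it is attained at some point where $H\neq0$}.

What remains is an algebraic question about that point. Assume for now that $\beta$ vanishes identically. This still allows any $G_2$, $G_3$ and $G_4$, and any $G_5=G_5(\phi,0)+O(X^2)$.

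Consider short-wavelength perturbations at an extremum. The remainders in eqs.~(\ref{metric}) and (\ref{master}) have vanishing linearisation there, and $\delta H=\nabla\nabla\delta\phi$. The substitution $\delta g_{\mu\nu}=\delta\hat g_{\mu\nu}+2EH_{\mu\nu}\delta\phi$ removes the mixing from the principal part of eq.~(\ref{metric}). The principal part of the quadratic action is then that of general relativity for $\delta\hat g$, plus
\be
-\frac12Z^{\mu\nu}\partial_\mu\delta\phi\,\partial_\nu\delta\phi\,,\qquad Z=\frac{\partial P}{\partial H}=\sum_{k=1}^4a_kT_{k-1}\,.
\ee
The eigenvalues of $Z^\mu{}_\nu$ are $z_i=\partial P/\partial\lambda_i$. I will say that a solution is {\em stable at its extrema} if
\be
\label{stable}
z_i\geq0\quad\mbox{at every extremum.}
\ee

A negative $z_i$ means a ghost or a gradient instability, and a change of frame cannot cure it. Indeed, if $Z^{\mu\nu}$ has the signature of the metric and some $z_i$ is negative, then $z_0$ and exactly one other eigenvalue, say $z_1$, are negative. A covector that is timelike for both metrics then requires $|z_1|>|z_0|$. A vector that is timelike for both requires the opposite inequality. Stability needs both to exist \cite{BCEL}.

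Let $n_+(\phi)$ and $n_-(\phi)$ be the numbers of sign changes, ignoring zeros, in the sequences
\be
(a_1,-a_2,a_3,-a_4)\qquad\mbox{and}\qquad(a_1,a_2,a_3,a_4)
\ee
respectively. Take a maximum at which $\phi\geq\phi_0$ and $H\neq0$. The argument has four steps.
\begin{itemize}
\item By eq.~(\ref{eig}), the numbers $s_k=\sigma_k(-H)$ are non-negative and $s_1>0$. Define
\be
q(t)=-P(\phi,tH)=a_1s_1t-a_2s_2t^2+a_3s_3t^3-a_4s_4t^4\,.
\ee
Then $q(0)=0$ and $q'(0)>0$.
\item Eqs.~(\ref{master}) and (\ref{hyp}) give $q(1)=-U'\leq0$. Hence $q'$ is negative somewhere in $(0,1)$. This is already impossible if $n_+=0$.
\item Condition (\ref{stable}) gives $q'(1)=\sum_iz_i|\lambda_i|\geq0$. So $q'$ has at least two roots in $(0,1]$.
\item By Descartes' rule of signs, $q'$ has at most $n_+$ positive roots. This is a contradiction if $n_+\leq1$.
\end{itemize}
So $H=0$ at such a maximum if $n_+=0$, or if $n_+=1$ and (\ref{stable}) holds. At a minimum with $\phi\leq\phi_0$, the same steps apply to $q(t)=P(\phi,tH)$ and $n_-$. Combined with the first part of this subsection, this proves the following.

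\medskip\noindent{\bf Theorem 1.} {\em Let $\beta\equiv0$, and assume eq.~(\ref{hyp}) and the conditions of Section \ref{extrema}. Suppose that $n_+\leq1$ for $\phi>\phi_0$ and $n_-\leq1$ for $\phi<\phi_0$. Then every solution that is stable at its extrema has $\phi=\phi_0$ and satisfies the vacuum Einstein equations. If these sign counts are zero, the stability assumption is not needed.}\medskip

The sign counts are at most one whenever $a_4=0$ and $a_3\leq0$. In particular, this is so for {\em every} theory of the form (\ref{luminal}), which establishes the claim in the Introduction. The vacuum uniqueness theorems, under their own hypotheses, then identify the metric as Kerr \cite{CC,HKWX}.

When $a_2=a_3=a_4=0$ one recovers the theorem of Ref.~\cite{SF}. One also obtains a version of the theorem of Ref.~\cite{GJ} in which the sign conditions are imposed only at $X=0$.

\subsection{No-hair theorem for shift-symmetric derivative interactions}

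The conditions on $n_\pm$ can be removed when only the potential breaks shift symmetry. Let $G_2=K(X)-U(\phi)$ with $K(0)=0$. Let $G_3$, $G_4$ and $G_5$ depend only on $X$, and keep $\beta=0$.

Now $a_2$, $a_3$ and $a_4$ are constants, so $n_\pm$ do not depend on $\phi$. Consider two consecutive non-zero coefficients. If their indices differ by an odd number, they produce a sign change in exactly one of the two sequences. If the indices differ by two, they produce at most one in each. Hence
\be
n_++n_-\leq3\,.
\ee
Replacing $\phi$ by $-\phi$ if necessary, one can assume that $n_-\leq1$. For a solution that is stable at its extrema, Section \ref{main} then gives $\phi\geq\phi_0$. It also gives $H=0$ at every point of the closed exterior where $\phi=\phi_0$. At these points $G_{\mu\nu}=0$, by eq.~(\ref{metric}).

The exact scalar equation is $\nabla_\mu J^\mu=U'$, where $J$ is the shift current of the derivative terms. From eq.~(\ref{core}),
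\be
J^\mu=\Big(\sum_{k=0}^3c_kT_k^{\mu\nu}+EG^{\mu\nu}\Big)\nabla_\nu\phi+O(|\nabla\phi|^3)\,,
\ee
with $c_0=a_1(\phi_0)>0$. Any sequence of points with $\phi\to\phi_0$ has a subsequence that either escapes to infinity or converges to one of the minima just described. In both cases $\nabla\phi$, $H$ and $G_{\mu\nu}$ tend to zero. So, for small $\epsilon$,
\be
J^\mu\nabla_\mu\phi\geq\frac{c_0}2|\nabla\phi|^2\qquad\mbox{where }\phi<\phi_0+2\epsilon\,.
\ee

Choose a smooth function $\theta(\phi)$ that vanishes below $\phi_0+\epsilon$, equals $1$ above $\phi_0+2\epsilon$, and has $\theta'>0$ in between. Eq.~(\ref{stokes}) with $j=\theta J$ gives
\be
\int_\Sigma dm\,\big(\theta'J^\mu\nabla_\mu\phi+\theta\,U'\big)=0\,.
\ee
Both terms are non-negative, so $\nabla\phi=0$ wherever $\theta'>0$. If $\sup\phi>\phi_0+2\epsilon$, this contradicts continuity. Since $\epsilon$ is arbitrarily small, $\phi=\phi_0$. This last step is related to the vanishing of the scalar charge shown in Ref.~\cite{CSB}.

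\medskip\noindent{\bf Theorem 2.} {\em Let the derivative interactions be shift-symmetric with $G_{5X}(0)=0$, and assume eq.~(\ref{hyp}) and the conditions of Section \ref{extrema}. Then every solution that is stable at its extrema has $\phi=\phi_0$. If $a_3\geq0$ and $a_2a_4\geq0$, the stability assumption is not needed.}\medskip

The last sentence holds because one of $n_\pm$ is then zero. It covers, for instance, the cubic Galileon with a mass term.

\subsection{Significance and limitations of the theorems}
\label{limits}

\subsubsection{The quintic term:}

When $\beta\neq0$, eq.~(\ref{master}) involves the Weyl tensor, and I do not have a theorem for rotating black holes. For static, spherically symmetric ones there is no obstruction.

At an extremum in ${\cal D}$, the only eigenvalue of $H$ that can be non-zero is the radial one, $\lambda$. Eq.~(\ref{master}) reads $a_1\lambda=U'$, and the signs force $\lambda=0$. In the near-horizon geometry of a degenerate horizon, $\phi$ is constant.

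On a bifurcation sphere of radius $r_h$ the eigenvalues are $(\lambda,\lambda,0,0)$. For radial perturbations, the additional mixing terms proportional to $\beta$ vanish, since they antisymmetrise three vectors that lie in one plane. The radial kinetic coefficient $z$ and eq.~(\ref{master}) are therefore
\be
\label{sph}
z=a_1+\Big(a_2-\frac{2\beta}{r_h^2}\Big)\lambda\,,\qquad\lambda\,(a_1+z)=U'\,.
\ee
If $z\geq0$, the signs again force $\lambda=0$. The first part of Section \ref{main} did not assume $\beta=0$, so one obtains the following.

\medskip\noindent{\bf Theorem 3.} {\em In any smooth Horndeski theory that satisfies eq.~(\ref{hyp}), a static, spherically symmetric black hole obeying the conditions of Section \ref{extrema} either has $\phi=\phi_0$, or has a ghost on its bifurcation sphere, $z<0$.}\medskip

This is a non-perturbative counterpart of the no-hair results of Ref.~\cite{MTT}.

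\subsubsection{Stability:}

The cubic Galileon equation is known to have a second branch, on which the kinetic term changes sign \cite{NR}. One might hope that asymptotic flatness alone keeps a solution off that branch. The following example shows that it does not. Take $G_4=1/2$, $G_5=0$, $G_3=b(\phi)X$, and
\be
ds^2=-h\,dt^2+h^{-1}dx^2+r^2d\Omega^2\,,
\ee
where $h$, $r$ and $\phi$ depend on $x$. In this example primes denote $d/dx$.

For $x\geq2$ use Fisher's solution \cite{Fisher} with $G_2=X$ and $b=0$,
\be
h=\sqrt{\frac{x-1}{x+1}}\,,\qquad r^2=\frac{x^2-1}h\,,\qquad\phi=\sqrt{\frac38}\,\ln\frac{x+1}{x-1}\,.
\ee
It satisfies
\be
\label{hint}
h=2r^2\int_x^\infty\frac{s-1}{r(s)^4}\,ds\,.
\ee
Extend $\phi$ and $r$ smoothly past $x=0$, with $\phi'<0$, $r>0$, $r(0)=1$, $r'(0)=1/2$ and $r''(0)<0$. Arrange also that the integral in eq.~(\ref{hint}) vanishes at $x=0$. This is possible, because making $r$ small inside $(0,1)$ or inside $(1,2)$ gives the integral either sign.

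Now define $h$ by eq.~(\ref{hint}). Then $h>0$ for $x>0$, $h(0)=0$ and $h'(0)=2$, so there is a non-degenerate horizon at $x=0$. Moreover, $G^t{}_t=G^\theta{}_\theta$ everywhere, and $G^x{}_x=(hr'^2+h'rr'-1)/r^2$ vanishes at $x=0$. The remaining Einstein equations are
\begin{eqnarray}
G_2+h\phi'(bX)'&=&G^x{}_x+2hr''/r\,,\label{ex1}\\
G_{2X}-b\,\Box\phi-2(bX)'/\phi'&=&-2r''/(r\phi'^2)\,,\label{ex2}
\end{eqnarray}
with $X=-h\phi'^2/2$. They imply the scalar equation, since $\phi'\neq0$.

As $\phi$ is monotonic, functions of $x$ can be regarded as functions of $\phi$. Near the horizon set
\be
b=\frac{G^x{}_x+hr''/r}{X\,\Box\phi}\,,\qquad G_2=B(\phi)X\,,
\ee
with $B$ determined by eq.~(\ref{ex2}). Then eq.~(\ref{ex1}) holds. Both functions are smooth, because $X$ has a simple zero at $x=0$ and $\Box\phi=h'\phi'\neq0$ there. At the horizon $B=-2r''/(r\phi'^2)>0$.

Cut $b$ off so that it vanishes for $x\geq1$. Away from the horizon $X\neq0$, so eqs.~(\ref{ex1}) and (\ref{ex2}) can be solved with $G_2=X+k_2(\phi)X^2+k_3(\phi)X^3$. This gives $k_2=k_3=0$ for $x\geq2$. Join the two forms of $G_2$ by a partition of unity in $\phi$, at values where $B>0$. This preserves both equations.

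The result is a smooth theory of the form (\ref{luminal}), with $U=0$ and $a_1>0$, that has an asymptotically flat hairy black hole. Eq.~(\ref{sph}) gives $z=-a_1$ on its horizon. So the stability assumption cannot be removed from Theorems 1 and 3.

\subsubsection{Matter:}

For the theories (\ref{luminal}), the metric equation was not needed to obtain eq.~(\ref{master}). The conclusion $\phi=\phi_0$ therefore survives the addition of smooth matter that shares the symmetries and couples minimally to the Einstein frame metric. This includes a Maxwell field. Matter whose stress-energy trace sources the scalar is not covered.

\subsubsection{Remaining assumptions:}

The scalar has been assumed to share the symmetries of the metric. Hair that is linear in time \cite{BC} is therefore untouched. Potentials that are non-negative but not monotonic, which Ref.~\cite{Bek95} treats for spherical black holes without second-derivative interactions, are also outside the argument. For rotating black holes, theories with $\phi$-dependent derivative couplings and two or more sign changes remain open.

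\section{Theories with a Gauss--Bonnet coupling}
\label{GB}

A coupling to the Gauss--Bonnet invariant ${\cal G}$ corresponds to functions $G_i$ that are not smooth at $X=0$ \cite{KYY}, so it needs a separate argument. Consider ${\cal L}=R/2+X+f(\phi){\cal G}$. The field equations are
\begin{eqnarray}
\Box\phi=-f'{\cal G}\,,\label{gb1}\\
-\frac14\delta^{\mu abc}_{\nu def}\,C^d{}_aR^{ef}{}_{bc}=\nabla^\mu\phi\nabla_\nu\phi+X\delta^\mu_\nu\,,\label{gb2}
\end{eqnarray}
where $C_{\mu\nu}=g_{\mu\nu}-8\nabla_\mu\nabla_\nu f$ is the effective metric of the purely gravitational polarisation \cite{Reall}. In addition to the conditions of Section \ref{extrema}, assume that
\begin{itemize}
\item the spacetime is static, with $\zeta=0$ and $\xi$ hypersurface orthogonal;
\item $(\phi-\phi_0)f'(\phi)\leq0$;
\item $C^\mu{}_\nu$ has positive eigenvalues at every extremum.
\end{itemize}
The last condition says that this polarisation has no ghost or gradient instability there. Neither spherical symmetry nor a sign for ${\cal G}$ is assumed.

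Suppose that $M=\sup\phi>\phi_0$. By staticity, $C$ is diagonal in an orthonormal frame with time leg $u$. By compactness, its eigenvalues $\gamma_a$ are bounded above and away from zero on the region $\phi>c$, for $c$ close to $M$. Define the algebraic curvature tensor
\be
\hat R_{abcd}=R_{abcd}/\sqrt{\gamma_a\gamma_b\gamma_c\gamma_d}\,.
\ee
In each non-zero term of a four-index Kronecker delta, every frame index occurs once upstairs and once downstairs. The left hand side of eq.~(\ref{gb2}) is therefore $\det C/\sqrt{\gamma_\mu\gamma_\nu}$ times the Einstein tensor of $\hat R$. It follows that $\hat R_{ab}=O(|\nabla\phi|^2)$. For the same reason,
\be
{\cal G}=\det C\,\big(\hat R_{abcd}\hat R^{abcd}-4\hat R_{ab}\hat R^{ab}+\hat R^2\big)\,.
\ee
In a static spacetime, the components with an odd number of time indices vanish. The first term in the bracket is then a sum of squares, and ${\cal G}\geq-O(|\nabla\phi|^4)$.

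Since $f'\leq0$ in this region, eq.~(\ref{gb1}) gives the inequalities (\ref{ineq}) with $A^{\mu\nu}=g^{\mu\nu}$. That is impossible. Minima are excluded in the same way.

\medskip\noindent{\bf Theorem 4.} {\em Under the assumptions above, $\phi=\phi_0$ and the metric satisfies the vacuum Einstein equations.}\medskip

For static black holes, this replaces the global sign assumption on ${\cal G}$ in Ref.~\cite{Silva} by a stability condition at the extrema. The couplings covered include $f=-\eta\phi^2$ with $\eta>0$ and $\phi_0=0$. For these, rapid rotation is known to trigger scalarization \cite{Dima}, so staticity is not expected to be removable.

\section{Conclusions}
\label{concl}

Whether a stationary black hole can carry stable scalar hair is largely decided at the extrema of the scalar. There the Horndeski scalar equation reduces to a polynomial relation between the eigenvalues of the Hessian. When gravitational waves are luminal this relation is quadratic, and its non-trivial branch is unstable. With a positive kinetic term and a monotonic potential, stable black holes in these theories are thus those of general relativity, at any spin and without shift symmetry.

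The same conclusion holds for the quartic and quintic interactions specified in Theorems 1 and 2, for all smooth Horndeski theories in spherical symmetry, and for static black holes with one sign of the Gauss--Bonnet coupling. The main case left open is that of rotating black holes with $G_{5X}(\phi,0)\neq0$.

\end{document}
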